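\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exend}{\hfill $\Diamond$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Inflation word entropy for arbitrary random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological entropy of the subshift of an arbitrary random substitution, assuming neither primitivity nor any form of compatibility. It is the larger of the inflation word entropy and the growth rate of periodic words. If the inflation words grow in length, or if there are no periodic points, it equals the inflation word entropy and is the limit of explicit lower bounds built from finitely many eigenvectors. In all cases, the entropy can be computed to any prescribed accuracy. Examples show that primitivity alone implies neither the equality of the two entropies nor independence of the initial letter.
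\end{abstract}

\keywords{Random substitutions, topological entropy, computability, periodic points}

\subjclass[2020]{37B10, 37B40, 68Q45}

\maketitle

\section{Introduction}

A random substitution replaces each letter of a word by one of finitely many words, with a separate choice at every position. The resulting subshifts form a large class \cite{rs}. It contains the deterministic substitution subshifts, the topologically transitive shifts of finite type \cite{grs} and the Dyck shift \cite{gs}. Early computations of their topological entropy, such as \cite{gl,nilsson}, went by counting \emph{inflation words}, that is, the words obtained from a single letter by iteration. Gohlke \cite{gohlke} turned this into a theorem. For a primitive, semi-compatible random substitution, he showed that the topological entropy $s$ equals the inflation word entropy $s^I$ of any letter, and that both are the increasing limit of $\lambda^{-m} q_m^\intercal R$. Here $\lambda$ and $R$ are the Perron--Frobenius data of the substitution matrix, and $q_m$ lists the logarithms of the numbers of level-$m$ inflation words. Mitchell \cite{mitchell} proved the equality of the two entropies for primitive random substitutions of constant length. Gohlke and Mitchell \cite[Thm.~A]{gm} unified both results for primitive, geometrically compatible random substitutions, with the entropy of a suspension flow in place of $s$. To our knowledge, this is the most general result so far. In each of these settings, all realisations of a letter have the same symbolic or geometric length, and there is a single inflation factor.

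In this paper, we remove all of these assumptions, including primitivity. We prove that every random substitution satisfies
\[
s \, = \, \max\Bigl\{ \lim_{m\to\infty} \underline{s}_m ,\, s^\circ \Bigr\} \, = \, \max\{ s^I, s^P \}.
\]
The numbers $\underline{s}_m$ extend Gohlke's lower bounds, with a finite set of eigenvectors in place of $R$. The number $s^P$ is the growth rate of periodic words, and $s^\circ$ is that of an explicit family of them. We have $s^\circ=0$, and hence $s = s^I = \lim \underline{s}_m$, whenever the shortest inflation words grow in length or there are no periodic points. Without such a condition, $s=s^I$ can fail even for primitive random substitutions. The formula shows that a single algorithm computes the entropy of all random substitution subshifts. This does not follow from the decidability of their languages, since a subshift with a decidable language may have non-computable entropy \cite{hs}.

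The main difficulty is to prove that the lower bounds reach the entropy. Different choices now expand at different rates, and the best choice for a letter may change from level to level, so that Perron--Frobenius theory does not apply directly. We lift a measure of maximal entropy to the space of all hierarchical decompositions and study the rules that occur infinitely often above a typical point. From these rules we extract a suitable eigenvector of a single deterministic substitution.

Section~\ref{Sec:setup} contains the definitions and Section~\ref{Sec:main} the proof of the main result, Theorem~\ref{Thm:main}. In Section~\ref{Sec:examples}, we deduce computability, give conditions under which the initial letter is irrelevant, and show by examples which features of the semi-compatible case are lost in general. Section~\ref{Sec:related} treats topological pressure and geometric entropy.

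\section{Setup and notation}
\label{Sec:setup}

Let $\mc A$ be an alphabet with $n$ letters and $\mc A^+$ the set of non-empty finite words over $\mc A$. We write $|u|$ for the length of a word $u$, and $|u|_a$ or $|u|_{\mc B}$ for the number of its letters that equal $a$ or lie in $\mc B \subset \mc A$. A function $y$ on $\mc A$ is regarded as a column vector and is extended to words by $y(u_1\cdots u_k) = y(u_1)+\dots+y(u_k)$. The unit vectors are denoted by $e_a$. For positive sequences, $x_m \asymp x'_m$ means that $x_m/x'_m$ is bounded away from $0$ and $\infty$.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each $a \in \mc A$ a finite, non-empty set $\vartheta(a) \subset \mc A^+$. It acts on words by $\vartheta(u_1\cdots u_k) = \vartheta(u_1)\cdots\vartheta(u_k)$ and on sets of words by taking unions. A \emph{rule} is a pair $(a,v)$ with $v \in \vartheta(a)$. A \emph{marginal} is a deterministic substitution $\theta$ with $\theta(a) \in \vartheta(a)$ for all $a$, and its matrix is given by $(M_\theta)_{ba} = |\theta(a)|_b$.
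\end{definition}

We call $\vartheta$ \emph{primitive} if the sum of the matrices $M_\theta$ is primitive, \emph{semi-compatible} if they all coincide, and \emph{geometrically compatible} if they have a common positive left eigenvector with a common eigenvalue $\lambda>1$. None of these properties is assumed unless we say so. Throughout, $K$ is the greatest length of a word in any $\vartheta(a)$, and
\[
p \, = \, n!, \qquad \tau \, = \, \vartheta^p .
\]

The words in $\vartheta^m(a)$, for $m \ge 0$ and $a \in \mc A$, are the \emph{inflation words} of level $m$, and their subwords are \emph{legal}. Let $\mc I_\ell$ and $\mc L_\ell$ be the sets of inflation words (of any level) and of legal words of length $\ell$. Let $\mc P_\ell$ be the set of \emph{periodic} words of length $\ell$, meaning those whose powers are all legal. The subshift $\X \subset \mc A^\Z$, with left shift $\sigma$, consists of the sequences whose finite subwords are all legal. We always exclude the trivial case $\X=\varnothing$. Put
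\[
s \, = \, \lim_{\ell\to\infty} \frac{\log \#\mc L_\ell}{\ell}, \qquad
s^I \, = \, \limsup_{\ell\to\infty} \frac{\log \#\mc I_\ell}{\ell}, \qquad
s^P \, = \, \limsup_{\ell\to\infty} \frac{\log \#\mc P_\ell}{\ell},
\]
with $s^P=0$ if there are no periodic words. We call $s^I$ the \emph{inflation word entropy}. The first limit is an infimum, by subadditivity, and it is the topological entropy of $\X$. Indeed, although a legal word need not occur in $\X$, compactness gives for each $k$ a number $k'$ such that every subword of length $k$ at distance at least $k'$ from both ends of a legal word does.

Let $\Lambda_m(a)$ be the set of lengths of the words in $\vartheta^m(a)$. For $\ell \in \Lambda_m(a)$, we set
\[
q_m(a,\ell) \, = \, \log \#\bigl(\vartheta^m(a) \cap \mc A^\ell\bigr),
\qquad \text{and further} \qquad
s_m(a) \, = \, \max_{\ell \in \Lambda_m(a)} \frac{q_m(a,\ell)}{\ell}.
\]
We write $g_m(a) = \min \Lambda_m(a)$ and $g_m^* = \min_a g_m(a)$, and we call $\vartheta$ \emph{growing} if $g_m^* \to \infty$. This holds, for instance, if $\vartheta$ is geometrically compatible or if no rule produces a single letter.

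\begin{definition}
Let $\mc E$ be the set of non-zero vectors $R \ge 0$ such that $M_\theta^p R = \lambda R$ for some marginal $\theta$ and some $\lambda>1$. For fixed $\theta$ and $\lambda$, the probability vectors among them form a polytope. Let $\mc R$ be the finite set of the vertices of all these polytopes. We define
\[
\underline{s}_m \, = \, \max_{R \in \mc R} \; \max_{(\ell_a) \in \prod_a \Lambda_m(a)} \;
\frac{\sum_{a} R_a \, q_m(a,\ell_a)}{\sum_{a} R_a \, \ell_a},
\]
with $\underline{s}_m = 0$ if $\mc R$ is empty.
\end{definition}

\begin{example}
If $\vartheta$ is primitive and semi-compatible, $\mc R$ consists of the right Perron--Frobenius vector alone, and each $\Lambda_m(a)$ is a singleton. The denominator is $\lambda^m$, with $\lambda$ the Perron--Frobenius eigenvalue. Thus $\underline{s}_m$ is the lower bound $\lambda^{-m} q_m^\intercal R$ of \cite{gohlke}. \exend
\end{example}

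If $\vartheta$ is not growing, long legal words can also be formed from short pieces that are produced one after another and then stop growing. The next definition describes this.

\begin{definition}
A word $u\in\mc A^+$ is a \emph{left loop} at $a$ if $ua$ is a prefix of a word in some $\tau^k(a)$, and a \emph{right loop} at $a$ if $au$ is a suffix of such a word. Let $W_a^-$ be the set of words $w$ for which there is a left loop $u$ at $a$ with $w \in \tau^i(u)$ for all large $i$. Define $W_a^+$ in the same way with right loops. We call these $2n$ sets the \emph{loop sets} and put
\[
s^\circ \, = \, \sup \Bigl\{ \frac{1}{\ell} \log \#(W \cap \mc A^\ell) \;\Big|\; W \text{ a loop set},\ \ell \in \N \Bigr\},
\]
with $s^\circ=0$ if all loop sets are empty.
\end{definition}

The loop sets of a growing random substitution are clearly empty. To deal with the varying lengths of inflation words, we introduce a parameter $t \ge 0$ and the vectors
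\[
y_m(a) \, = \, y_m^t(a) \, = \, \max_{\ell \in \Lambda_m(a)} \bigl( q_m(a,\ell) - t\ell \bigr).
\]
Every element of $\mc E$ is a non-negative combination of elements of $\mc R$. Hence
\begin{equation}\label{Eq:dual}
t < \underline{s}_m \quad \Longleftrightarrow \quad y_m^\intercal R > 0 \ \text{ for some } R \in \mc E .
\end{equation}
The following replaces the inequality $q_{m+1}^\intercal \ge q_m^\intercal M$ of \cite{gohlke}.

\begin{lemma}\label{Lem:super}
We have $y_m(a) \ge -t g_m(a)$, and $y_{m+k}(a) \ge y_m(v)$ for all $v \in \vartheta^k(a)$. In particular, $y_{m+k}^\intercal \ge y_m^\intercal M_\theta^k$ holds entrywise for every marginal $\theta$.
\end{lemma}

\begin{proof}
The first claim follows from $q_m \ge 0$. Let $v = v_1\cdots v_j \in \vartheta^k(a)$ and $\ell_i \in \Lambda_m(v_i)$. Concatenation is injective on tuples of words with prescribed lengths. Therefore $q_{m+k}(a,\sum_i \ell_i) \ge \sum_i q_m(v_i,\ell_i)$. Subtract $t\sum_i \ell_i$ and maximise over the $\ell_i$.
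\end{proof}

\section{Main results}
\label{Sec:main}

We begin with the lower bounds for the entropy.

\begin{prop}\label{Prop:lower}
The sequence $(\underline{s}_m)$ is non-decreasing, and
\[
\underline{s}_m \, \le \, s^I \, \le \, s, \qquad s^\circ \, \le \, s^P \, \le \, s .
\]
\end{prop}

\begin{proof}
Clearly $s^I$ and $s^P$ lie in $[0,s]$. Let $0 \le t < \underline{s}_m$, and use \eqref{Eq:dual} to choose $R \in \mc E$ with $y_m^\intercal R>0$, say $M_\theta^p R = \lambda R$ with $\lambda>1$. Then $R' = M_\theta^{p-1}R$ lies in $\mc E$, and $y_{m+1}^\intercal R' \ge \lambda\, y_m^\intercal R > 0$ by Lemma~\ref{Lem:super}. So $t < \underline{s}_{m+1}$. Moreover, $y_{m+pk}^\intercal R \ge \lambda^k y_m^\intercal R \to \infty$ as $k\to\infty$. Hence $\log\#\mc I_\ell - t\ell$ is unbounded above, and $t \le s^I$.

Next, let $w^1,\dots,w^j \in W_a^-$. We claim that, for all large $i$, some word in $\tau^i(a)$ begins with $w^1\cdots w^j$. Let $u$ be a left loop for $w^1$, with $ua$ a prefix of a word in $\tau^k(a)$. Every word in $\tau^i(u)\tau^i(a)$ is then a prefix of a word in $\tau^{k+i}(a)$, and the claim follows by induction on $j$. Right loops are symmetric. Thus all concatenations of words from one loop set $W$ are legal, hence periodic. This gives $\#\mc P_{j\ell} \ge (\#(W\cap\mc A^\ell))^j$, and so $s^\circ \le s^P$.
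\end{proof}

The core of the paper is the converse.

\begin{prop}\label{Prop:upper}
Every random substitution satisfies $s \le \max\{ \sup_m \underline{s}_m,\, s^\circ \}$.
\end{prop}

The proof takes place on an extension of $\X$. A \emph{hierarchy} consists, for each $j \ge 0$, of a partition of $\Z$ into intervals, called the \emph{tiles of level} $j$, and of a letter for each tile, called its \emph{type}. We require the following.
\begin{itemize}
\item The tiles of level $0$ are the singletons.
\item On every level, the types of finitely many consecutive tiles spell a legal word.
\item A tile of level $j+1$ and type $a$ is a union of tiles of level $j$, its \emph{children}, whose types spell a word $v \in \vartheta(a)$. We call $(a,v)$ the \emph{rule of the tile}.
\end{itemize}
Tiles of different levels are always regarded as distinct. A tile of level $j$ has at most $K^j$ points. Recording types and left endpoints therefore identifies the set $\Omega$ of hierarchies with a compact subset of $(\mc A\times\{0,1\})^{\N_0\times\Z}$, on which $\sigma$ acts by translation. Reading level $0$ gives a continuous map $\Omega \to \X$ that commutes with $\sigma$. This map is onto. Indeed, every legal word of length at least $2$ is a subword of an image of a legal word. By compactness, every $x \in \X$ is a concatenation of images of the letters of some $x' \in \X$, and we can iterate. Consequently, every ergodic probability measure on $\X$ is the image of an ergodic probability measure on $\Omega$.

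Let $\mu$ be an ergodic probability measure on $\Omega$, and let $h$ be the entropy of its image on $\X$. We write $x$ for level $0$ of a hierarchy, $I_j$ for the level-$j$ tile that contains $0$, and $A_j$ for the type of $I_j$. An integer is a \emph{cut} if it is the left endpoint of a tile on every level. We call $\mu$ \emph{bounded} if $0$ is a cut with positive probability, and \emph{unbounded} otherwise. In the unbounded case, there is almost surely no cut, so that the intervals $I_j$ increase to $\Z$. We estimate $h$ by means of the following standard observation.

\begin{fact}\label{Fact:count}
If $U_N \subset \mc A^N$ and $\mu(x_{[0,N)} \in U_N) \to 1$, then $h \le \liminf_N \frac1N \log \#U_N$.
\end{fact}

This holds because the Shannon entropy of $x_{[0,N)}$ is at most $\log 2 + \log\#U_N + o(N)$. For bounded measures, we need a decomposition of derivation trees of the kind familiar from the proof of Parikh's theorem \cite{parikh}.

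\begin{lemma}\label{Lem:pieces}
Call a word a \emph{piece} if it is a letter or belongs to $\tau^i(u)$ for some loop $u$ and some $i \ge 0$. There is a constant $D$ such that every legal word is a concatenation of at most $D$ pieces.
\end{lemma}

\begin{proof}
First let $v \in \tau^k(a)$, and fix a derivation tree of $v$ with respect to $\tau$. We bound the number of pieces by induction on the number of distinct labels in the tree. Take a deepest node with label $a$, and write the word at its depth as $uau'$, with the displayed $a$ at this node. Each of $u$ and $u'$ is empty or a loop, and so contributes at most one piece to $v$. The node itself is either a leaf, or it has at most $K^p$ children, whose subtrees do not contain the label $a$. This completes the induction.

Now let $v$ be a prefix of a word in $\tau^k(a)$. We use induction on the number of distinct labels along the path from the root to the last letter of $v$. Take the deepest node with label $a$ on this path. Everything to its left contributes at most one piece. The rest of $v$ is a letter, or it consists of fewer than $K^p$ words of the kind already treated, followed by a prefix whose path avoids $a$. So prefixes need boundedly many pieces, and by symmetry so do suffixes.

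A subword of length at least $2$ of a word in $\tau^k(a)$ splits, at the deepest common ancestor of its letters, into a suffix, fewer than $K^p$ complete words, and a prefix. Finally, writing $\vartheta^m(a) = \tau^k(\vartheta^{m'}(a))$ with $m'<p$ shows that each legal word is a concatenation of at most $K^p$ subwords of inflation words of $\tau$.
\end{proof}

\begin{lemma}\label{Lem:bounded}
If $\mu$ is bounded, then $h \le s^\circ$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Almost surely, the cuts have a positive density in $\N$. With probability tending to $1$ as $N\to\infty$, the cuts $k_0<\dots<k_e$ in $[0,N)$ therefore divide this interval into parts of length at most $\eps N$. We assume that this is the case.

Each interval $[k_{i-1},k_i)$ is a tile on all high levels $j$, and its types $b_j$ satisfy $b_j \in \vartheta(b_{j+1})$. A letter $b$ that occurs infinitely often among the $b_j$ lies on a cycle of rules that produce single letters. The length of a shortest such cycle divides $p$, whence $b \in \tau(b)$. So, on a sufficiently high level divisible by $p$, the tiles in $[k_0,k_e)$ are the intervals between consecutive cuts, and they spell a legal word $v$ all of whose letters satisfy $b \in \tau(b)$.

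Split $v$ by Lemma~\ref{Lem:pieces}, and split $x_{[k_0,k_e)}$ accordingly. A piece that is a letter yields a word of length at most $\eps N$. A piece $v' \in \tau^i(u)$, with $u$ a loop, yields a word $w \in \tau^{i'}(v')$ for some $i'$. Since $v' \in \tau(v')$, we have $w \in \tau^{i''}(u)$ for all $i'' \ge i+i'$, and so $w$ lies in a loop set. Altogether, $x_{[0,N)}$ is a concatenation of at most $D+2$ words, each of which has length at most $\eps N$ or lies in a loop set. There are at most
\[
\bigl((2n+1)(N+1)\bigr)^{D+2} \, n^{(D+2)\eps N} \, e^{s^\circ N}
\]
such words. Apply Fact~\ref{Fact:count} and let $\eps \to 0$.
\end{proof}

For unbounded measures, the entropy is visible in the tiles around the origin.

\begin{lemma}\label{Lem:unbounded}
If $\mu$ is unbounded and $0 \le t<h$, there is an $\eps>0$ such that, almost surely,
\begin{equation}\label{Eq:good}
y_j(A_j) \, \ge \, \eps |I_j| \quad \text{for all large } j .
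\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_m = q_m(A_m,|I_m|)/|I_m|$. This is a bounded, non-negative function on $\Omega$. The sum of $\phi_m\circ\sigma^k$ over the points $k$ of a level-$m$ tile of type $a$ and length $\ell$ is $q_m(a,\ell)$. Let $\delta_m>0$ be the probability that $0$ is the left endpoint of $I_m$. As $\mu$ is unbounded, $\delta_m \to 0$.

Fix $m$. With probability tending to $1$ as $N \to \infty$, at most $2\delta_m N$ tiles of level $m$ start in $[0,N)$, and $\sum_{0\le k<N}\phi_m\circ\sigma^k \le N(\int\phi_m \,\mathrm{d}\mu + \delta_m)$. The starting points and types of these tiles can be chosen in at most $\sum_{i \le 2\delta_m N}\binom{N}{i}n^i \le e^{\eta_m N}$ ways, where $\eta_m \to 0$ as $m\to\infty$. Such a choice determines all of these tiles but the last, and those cover all but at most $2K^m$ points of $[0,N)$. It thus leaves at most $n^{2K^m}\exp(N(\int\phi_m\,\mathrm{d}\mu+\delta_m))$ possibilities for $x_{[0,N)}$. By Fact~\ref{Fact:count}, we get $h \le \int\phi_m\,\mathrm{d}\mu + \delta_m+\eta_m$.

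We may therefore fix $m$ with $\int\phi_m\,\mathrm{d}\mu>t$. For $j \ge m$, apply Lemma~\ref{Lem:super} to the word spelt by the level-$m$ tiles in $I_j$. This gives
\[
y_j(A_j) \, \ge \, \sum_{k \in I_j} (\phi_m\circ\sigma^k - t).
\]
Since $0 \in I_j$ and $|I_j|\to\infty$, the ergodic theorem for $\sigma$ and $\sigma^{-1}$ yields \eqref{Eq:good}.
\end{proof}

To pass from \eqref{Eq:good} to an eigenvector, we need to know how negative $y_j$ can be, that is, how fast the shortest inflation words grow. For a deterministic substitution $\theta\colon\mc A\to\mc A^+$, it is classical that $|\theta^m(a)| \asymp m^d r^m$ for some $r\ge1$ and $d \in \N_0$ depending on $a$; see \cite{ss}. We call $r$ the $\theta$-\emph{rate} of $a$. The next lemma belongs to Bondarenko's theory of minima of non-negative matrices \cite{bondarenko}. We prove it in the form that we need, using Blackwell's discounting argument \cite{blackwell}.

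\begin{lemma}\label{Lem:orders}
For each letter $a$, there are $r\ge1$ and $d \in \N_0$ with $g_m(a) \asymp m^d r^m$. We call $(r,d)$ the \emph{order} of $a$ and compare orders lexicographically.

Let $(r,d)$ be the order of some letter, and let $\mc N$ and $\mc H$ be the sets of letters of order at most $(r,d)$ and exactly $(r,d)$, respectively. Then the following hold.
\begin{enumerate}
\item There are a marginal $\zeta$ and a number $r_0<r$ such that, for $a \in \mc N$ of order $(r',d')$, we have $|\zeta^m(a)| \asymp m^{d'}r^m$ if $r'=r$, and $|\zeta^m(a)| = O(r_0^m)$ if $r'<r$.
\item There is a function $\omega\colon \mc N \to [0,\infty)$, positive exactly on $\mc H$, such that $\omega(v) \ge r\,\omega(a)$ for every rule $(a,v)$ with $a \in \mc N$ and $v \in \mc N^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(a)$ be the least $\theta$-rate of $a$ over all marginals $\theta$. Fix a value $r$ of $\rho$, and put $\mc B = \{a \mid \rho(a) \le r\}$. By downward induction on $r$, we may assume that every $b \notin \mc B$ has an order, with first entry $\rho(b)$.

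For $0<z<1/r$, set $V_z^\theta(a) = \sum_{m\ge0} z^m|\theta^m(a)| \in [1,\infty]$. Consider the operator that sends $V$ to the function $a \mapsto 1+z\min_{v\in\vartheta(a)}V(v)$. Its iterates, started at $0$, increase to a fixed point $V_z$, and $V_z \le V_z^\theta$ for all $\theta$. If $\theta$ attains the minima for $V_z$, iteration of the fixed point equation gives $V_z \ge V_z^\theta$. As there are finitely many marginals, one of them, say $\zeta$, satisfies $V_z^\zeta = V_z$ along a sequence $z \nearrow 1/r$. Along this sequence, $V_z^\zeta(a)$ is finite if $\rho(a)=r$ and bounded if $\rho(a)<r$. So the $\zeta$-rate of $a$ is $r$ in the first case and less than $r$ in the second. In particular, $\zeta(a) \in \mc B^+$ for $a \in \mc B$.

For $a \in \mc B$, the function $z \mapsto V_z^\zeta(a)$ is rational. Write its principal part at $1/r$ as $\sum_m f_m(a)z^m$. Then $r^{-m}f_m(a)$ is a real polynomial in $m$. It vanishes if $\rho(a)<r$. If $|\zeta^m(a)| \asymp m^{d'}r^m$, then $V_z^\zeta(a) \asymp (1-rz)^{-d'-1}$ as $z \nearrow 1/r$, and the polynomial has degree $d'$ and a positive leading coefficient. For a rule $(a,v)$ with $a\in\mc B$ and $v \in \mc B^+$, we have
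\[
V_z^\zeta(v) - \frac{V_z^\zeta(a)-1}{z} \, \ge \, 0
\]
along our sequence. The left side has the principal part $\sum_m (f_m(v)-f_{m+1}(a))z^m$. Hence the polynomial $r^{-m}(f_m(v)-f_{m+1}(a))$ is zero or has a positive leading coefficient. So there is an $m_0$ with $f_m(v) \ge f_{m+1}(a)$ for all these rules and all $m \ge m_0$. By the induction hypothesis, we may enlarge $m_0$ so that also $g_m(v) \ge f_{m+1}(a)$ for $m \ge m_0$ whenever $a \in \mc B$ and $v \notin \mc B^+$.

Choose $c \in (0,1]$ with $g_{m_0} \ge c f_{m_0}$ on $\mc B$. The recursion $g_{m+1}(a) = \min_{v\in\vartheta(a)} g_m(v)$ now gives $g_m \ge cf_m$ on $\mc B$ for all $m \ge m_0$. Since $g_m(a) \le |\zeta^m(a)|$, we obtain $g_m(a) \asymp |\zeta^m(a)|$ whenever $\rho(a)=r$. This completes the induction and proves (1). For (2), take $\omega(a) = \lim_m f_m(a)/(m^dr^m)$.
\end{proof}

We come to the main step.

\begin{lemma}\label{Lem:closing}
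Let $\mu$ be unbounded, let $t\ge0$ and $\eps>0$, and suppose that \eqref{Eq:good} holds almost surely. Then $y_m^\intercal R>0$ for some $m$ and some $R \in \mc E$.
\end{lemma}

\begin{proof}
We assume, for a contradiction, that
\begin{equation}\label{Eq:contra}
y_m^\intercal R \, \le \, 0 \quad \text{for all } m \ge 0 \text{ and } R \in \mc E .
\end{equation}

\emph{Step 1: Recurrent rules.}
Let $\mc S$ be the set of rules that are the rule of $I_j$ for infinitely many $j$. Since the $I_j$ increase to $\Z$, this set is shift-invariant, hence almost surely constant. Let $\mc C$ be the set of letters $a$ that have a rule $(a,v) \in \mc S$. For $a,b \in \mc C$, write $a \to b$ if $b$ occurs in such a $v$. We have $A_{j+1}\to A_j$ for all large $j$, and $(A_j)$ visits every letter of $\mc C$ infinitely often. So this graph on $\mc C$ is strongly connected, and each vertex has an incoming edge.

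Call a tile of positive level \emph{regular} if its rule is in $\mc S$, and \emph{irregular} otherwise. The probability that $0$ lies in an irregular tile of level at least $i$ tends to $0$ as $i \to \infty$. By the ergodic theorem, almost surely,
\begin{equation}\label{Eq:regular}
\lim_{i\to\infty}\, \lim_{j\to\infty} \frac{\#\{k \in I_j \mid k \text{ lies in an irregular tile of level at least } i\}}{|I_j|} \, = \, 0 .
\end{equation}
From now on, we fix one hierarchy with all the almost sure properties mentioned so far.

Let $(r,d)$ be the greatest order of a letter occurring in some $v$ with $(a,v) \in \mc S$. Take $\mc N$, $\mc H$, $\zeta$, $r_0$ and $\omega$ from Lemma~\ref{Lem:orders}, and put $\kappa_j = j^dr^j$. Note that $\mc C \subset \mc N$. There is an infinite set $J$ such that, for $j \in J$, the tile $I_{j+1}$ has a child $T_j$ with type in $\mc H$. By Lemma~\ref{Lem:super},
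\begin{equation}\label{Eq:below}
y_j(a) \ge -O(\kappa_j) \quad \text{for } a \in \mc H, \qquad
y_j(a) \ge -o(\kappa_j) \quad \text{for } a \in \mc N\setminus\mc H .
\end{equation}
Let $\mc G$ be the set of letters of order $(r,d)$ or $(r,d-1)$, so that $\mc G=\mc H$ if $d=0$. If $b$ occurs in $\zeta(a)$, then $g_m(b) \le |\zeta^{m+1}(a)|$. Hence both $\mc N$ and $\mc N\setminus\mc G$ are closed under $\zeta$, meaning that their letters are mapped to words over the same set.

\smallskip
\emph{Step 2: We have $|I_j| = O(\kappa_j)$. If $d \ge 1$, then also $y_j(a) \le O(\kappa_j)$ for all $a \in \mc C$.}
Consider non-negative functions $L$ that vanish outside $\mc C$, and the map that sends $L$ to $a \mapsto \max_{(a,v)\in\mc S}L(v)$ on $\mc C$. It is continuous and sends non-zero functions to non-zero functions. After normalisation, Brouwer's fixed point theorem gives $L \neq 0$ and $\gamma>0$ with
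\[
\max_{(a,v)\in\mc S} L(v) \, = \, \gamma L(a) \quad \text{for all } a \in \mc C .
\]
By strong connectedness, $L$ is positive on $\mc C$. By \eqref{Eq:regular}, we can fix $i\ge1$ such that, for large $j$, at least half of the points of $I_j$ lie in regular tiles on all levels from $i$ to $j$. Passing from a regular tile to its children multiplies the sum of $L$ over the types by at most $\gamma$. So these points lie in $O(\gamma^j)$ tiles of level $i$, and $|I_j| = O(\gamma^j)$.

If $\gamma \le r$, then $|I_j| = O(r^j)$. The tiles $T_j$ then force $d=0$, and the claim holds.

Let $\gamma>r$. Define a marginal $\theta$ by choosing maximising rules from $\mc S$ on $\mc C$ and by $\theta=\zeta$ elsewhere. The set $\mc N$ is closed under $\theta$, and the $\mc C\times\mc C$ block of $M_\theta$ has the eigenvalue $\gamma$. So $M_\theta$ has an eigenvector $R \ge 0$, supported in $\mc N$, with an eigenvalue $\gamma' \ge \gamma>1$. In particular, $R \in \mc E$. If $R$ vanished on $\mc C$, we would have $M_\zeta R = \gamma' R$, which is impossible as $|\zeta^m(a)| = O(\kappa_m)$ on $\mc N$. Thus $R_a>0$ for some $a \in \mc C$. For this letter, \eqref{Eq:contra} and \eqref{Eq:below} give $y_j(a) \le O(\kappa_j)$. Whenever $a \to b$, Lemma~\ref{Lem:super} and \eqref{Eq:below} give $y_j(b) \le y_{j+1}(a) + O(\kappa_j)$. The bound therefore extends to all of $\mc C$, and \eqref{Eq:good} yields $|I_j| = O(\kappa_j)$.

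\smallskip
\emph{Step 3: Every $a \in \mc C$ satisfies $\limsup_j y_j(a)/\kappa_j>0$.}
Suppose that this fails for $a$, and let $(a,v) \in \mc S$. For the infinitely many large $j$ for which $I_{j+1}$ has this rule,
\[
\eps\, g_j(v) \, \le \, \eps |I_{j+1}| \, \le \, y_{j+1}(a) \, \le \, o(\kappa_j).
\]
So $v$ contains no letter of $\mc H$. For each letter $b$ of $v$, Lemma~\ref{Lem:super} and \eqref{Eq:below} then give $y_j(b) \le y_{j+1}(a)+o(\kappa_j) \le o(\kappa_j)$ as $j\to\infty$. By strong connectedness, the claim fails for every letter of $\mc C$. But then no rule in $\mc S$ produces a letter of $\mc H$, contrary to the choice of $(r,d)$.

\smallskip
\emph{Step 4: There are a set $\mc F \subset \mc C\cap\mc G$ that meets $\mc H$, and a marginal $\theta$ equal to $\zeta$ outside $\mc F$, such that $\mc N' = \mc F\cup(\mc N\setminus\mc G)$ is closed under $\theta$ and}
\begin{equation}\label{Eq:tight}
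\omega(\theta(a)) \, = \, r\,\omega(a) \quad \text{for all } a \in \mc N' .
\end{equation}
Call a rule $(a,v) \in \mc S$ \emph{tight} if $\omega(v) = r\,\omega(a)$. For $j \in J$, call a tile of level $i \le j$ inside $T_j$ \emph{active} if the tiles of levels $i+1,\dots,j$ that contain it are all regular, and give it the \emph{weight} $r^{i-j}$. All active tiles have their types in $\mc N$. Fix $\alpha \in (0,1)$ and put $j' = \lfloor \alpha j\rfloor$. The following estimates refer to $j \to \infty$ in $J$, with constants that may depend on $\alpha$.

There is a $c>0$ such that an active tile of level at least $j'$ has length at least $c\kappa_j$ times its weight if its type is in $\mc H$, and at least $c\kappa_j/j$ times its weight if its type is in $\mc G$. The irregular active tiles with levels in $(j',j]$ are pairwise disjoint. By \eqref{Eq:regular} and Step~2, their total length is $o(\kappa_j)$. Hence those with type in $\mc H$ have total weight $o(1)$, and those with type in $\mc G$ have total weight $o(j)$.

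For $j' \le i \le j$, let $\Sigma_i$ be $r^{i-j}$ times the sum of $\omega$ over the types of the active tiles of level $i$. Since $|T_j| = O(\kappa_j)$ and $\omega$ vanishes outside $\mc H$, we have $\Sigma_i = O(1)$, uniformly in $i$. For $i>j'$,
\[
\Sigma_{i-1}-\Sigma_i \, = \, r^{i-j} \sum_{\text{regular}} \Bigl( \frac{\omega(v)}{r} - \omega(a) \Bigr) \, - \, r^{i-j} \sum_{\text{irregular}} \omega(a),
\]
where the sums run over active tiles of level $i$, and $(a,v)$ is the rule of the tile. The terms of the first sum are non-negative, and the second sum contributes $o(1)$ in total over $i \in (j',j]$. This has two consequences. First, the regular active tiles with levels in $(j',j]$ whose rule is not tight have total weight $O(1)$. Second, $\Sigma_i \ge \min_{\mc H}\omega - o(1)$, uniformly in $i$.

Let $\mc F$ be the set of those $a \in \mc G$ for which, for some $\alpha\in(0,1)$, the total weight of the active tiles of type $a$ with levels in $(j',j]$ is not $o(j)$. By the lower bound for $\Sigma_i$, this set meets $\mc H$. Let $a \in \mc F$, with a corresponding $\alpha$. Irregular tiles and rules that are not tight account for a weight of $o(j)$. So there is a tight rule $(a,v) \in \mc S$ such that the total weight of the active tiles with this rule and with levels in $(j',j]$ is not $o(j)$. In particular, $a \in \mc C$. The children of these tiles are active. Using $\alpha/2$ in place of $\alpha$, we see that each letter of $v$ that lies in $\mc G$ lies in $\mc F$. We put $\theta(a)=v$, and $\theta=\zeta$ outside $\mc F$. Both sides of \eqref{Eq:tight} vanish on $\mc N\setminus\mc G$, and the claim follows.

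\smallskip
\emph{Step 5: The case $d \ge 1$ is impossible.}
Let $\theta$ be as in Step~4, and fix $a \in \mc F\cap\mc H$. Tracing each letter of $\theta^j(a)$ back to its last ancestor in $\mc F$, we find
\[
g_j(a) \, \le \, |\theta^j(a)| \, \le \, |\theta^j(a)|_{\mc F} + K\sum_{k=0}^{j-1} |\theta^k(a)|_{\mc F} \sum_{b \in \mc N\setminus\mc G} |\zeta^{j-k-1}(b)| .
\]
For $b \in \mc N\setminus\mc G$, the length $|\zeta^m(b)|$ is $O(r_0^m)$ if $d=1$, and $O(m^{d-2}r^m)$ if $d \ge 2$. If $|\theta^k(a)|_{\mc F}$ were $O(r^k)$, we would get $g_j(a) = O(j^{d-1}r^j)$, contradicting $a \in \mc H$. So there is a $b \in \mc F$ for which $r^{-k}|\theta^k(a)|_b$ is unbounded. On the other hand, $|\theta^k(a)|_{\mc H} = O(r^k)$ by \eqref{Eq:tight}.

By Step~3, there is an $\eta>0$ with $y_j(b) \ge \eta\kappa_j$ for infinitely many $j$. For fixed $k$ and along these $j$, Lemma~\ref{Lem:super} and \eqref{Eq:below} give
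\[
y_{j+k}(a) \, \ge \, y_j(\theta^k(a)) \, \ge \, \bigl( \eta\, |\theta^k(a)|_b - Cr^k - o(1) \bigr)\kappa_j,
\]
with $C$ independent of $k$. As $\kappa_{j+k}/\kappa_j \to r^k$, it follows that $\limsup_j y_j(a)/\kappa_j \ge \eta\, r^{-k}|\theta^k(a)|_b - C$ for every $k$. The right side is unbounded, which contradicts Step~2.

\smallskip
\emph{Step 6: The case $d=0$ is impossible.}
Here $\mc F \subset \mc G=\mc H$. Also $r>1$, by Step~2 and since $|I_j|\to\infty$. With $\theta$ as in Step~4, choose a minimal non-empty $\mc Q \subset \mc F$ such that $\mc Q\cup(\mc N\setminus\mc H)$ is closed under $\theta$. On this set, $M = M_\theta$ is block triangular. The block of $\mc N\setminus\mc H$, if present, has spectral radius less than $r$. The block of $\mc Q$ is irreducible by minimality, it has spectral radius $r$ by \eqref{Eq:tight}, and its period divides $p$. Fix $a \in \mc Q$. By Perron--Frobenius theory, the limit
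\[
R \, = \, \lim_{k\to\infty} r^{-pk}M^{pk}e_a
\]
exists and satisfies $R_a>0$ and $M^pR = r^pR$. So $R \in \mc E$.

The numbers $\beta_j = r^{-j}y_j^\intercal R$ satisfy $\beta_j \le \beta_{j+p} \le 0$, by Lemma~\ref{Lem:super} and \eqref{Eq:contra}. Hence they converge along each residue class modulo $p$. The row vector $y_{j+pk}^\intercal - y_j^\intercal M^{pk}$ is non-negative. Its entry at $a$ is therefore at most $1/R_a$ times its product with $R$, that is,
\[
y_{j+pk}(a) \, \le \, y_j^\intercal M^{pk}e_a + r^{j+pk}\,\frac{\beta_{j+pk}-\beta_j}{R_a}.
\]
Dividing by $r^{j+pk}$, we obtain
\[
\limsup_{k\to\infty} \frac{y_{j+pk}(a)}{r^{j+pk}} \, \le \, \beta_j + \frac{1}{R_a}\sup_{k}\,(\beta_{j+pk}-\beta_j).
\]
The left side depends only on $j$ modulo $p$, while $\beta_j\le0$ and the supremum tends to $0$ as $j \to \infty$. Thus $\limsup_j y_j(a)/r^j \le 0$. Since $a \in \mc C$, this contradicts Step~3.
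\end{proof}

\begin{proof}[Proof of Proposition~\textnormal{\ref{Prop:upper}}]
The subshift $\X$ has an ergodic measure of maximal entropy \cite[Ch.~8]{walters}. Lift it to an ergodic measure $\mu$ on $\Omega$, so that $h=s$. If $\mu$ is bounded, Lemma~\ref{Lem:bounded} gives $s \le s^\circ$. If $\mu$ is unbounded, Lemmas~\ref{Lem:unbounded} and \ref{Lem:closing}, together with \eqref{Eq:dual}, show that every $t \in [0,s)$ is smaller than some $\underline{s}_m$.
\end{proof}

Combining the two propositions gives our main result.

\begin{theorem}\label{Thm:main}
Let $\vartheta$ be any random substitution with a non-empty subshift.
\begin{enumerate}
\item The sequence $(\underline{s}_m)$ is non-decreasing, and the topological entropy is
\[
s \, = \, \max\Bigl\{ \lim_{m\to\infty}\underline{s}_m,\, s^\circ \Bigr\} \, = \, \max\{s^I,s^P\}.
\]
\item If $\vartheta$ is growing, or if $\X$ has no periodic points, then $s = s^I = \lim_{m} \underline{s}_m$.
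\item If $\vartheta$ is growing, then
\[
\underline{s}_m \, \le \, s \, \le \, \max_{a \in \mc A} s_m(a) + \frac{\log(2ng_m^*)}{g_m^*}
\]
for all $m$, and both bounds converge to $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{Prop:lower} and \ref{Prop:upper}. So does (2), because $s^\circ=0$ in both cases. It remains to treat the upper bound in (3). Denote it by $t$, and write $g=g_m^*$ and $\delta = \log(2ng)/g$. Since $1-e^{-\delta} \ge 1-2^{-1/g} \ge 1/(2g)$, we have
\[
\sum_{a\in\mc A}\,\sum_{u \in \vartheta^m(a)} e^{-t|u|} \, \le \, n\sum_{\ell\ge g}e^{-\delta\ell} \, = \, \frac{1}{2g(1-e^{-\delta})} \, \le \, 1 .
\]
By induction on $N$, at most $e^{tN}$ words of length $N$ are concatenations of level-$m$ inflation words. A legal word of length $N>K^m$ is a subword of such a concatenation of length at most $N+2K^m$. Hence $s \le t$. The convergence follows from $g_m^*\to\infty$ and
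\begin{equation}\label{Eq:trivial}
s_m(a) \, \le \, \sup_{\ell \ge g_m^*} \frac{\log\#\mc L_\ell}{\ell} \, \xrightarrow{\,m\to\infty\,} \, s .
\end{equation}
This finishes the proof.
\end{proof}

\section{Examples and applications}
\label{Sec:examples}

Our first application uses that every lower bound in Theorem~\ref{Thm:main} can be verified by a finite computation.

\begin{coro}
There is an algorithm which, given a random substitution with a non-empty subshift and a rational $\eps>0$, returns the topological entropy with an error of at most $\eps$.
\end{coro}

\begin{proof}
To find the legal words of length at most $\ell$, start from $\mc A$ and keep adding the subwords of length at most $\ell$ of the images of the words found so far, until nothing changes. This is correct since no letter is erased. Hence the upper bounds $\frac1\ell\log\#\mc L_\ell$, which converge to $s$, are computable.

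The vectors in $\mc R$ have real algebraic entries and can be determined exactly, so each $\underline{s}_m$ is computable. The loops can be enumerated. Given $u$ and $w$, the sets $\{v \in \tau^i(u) \mid |v| \le |w|\}$ form an orbit of a computable map on a finite set. We can thus decide whether $w \in \tau^i(u)$ for all large $i$, and so the loop sets can be enumerated. By Theorem~\ref{Thm:main}, we obtain a computable sequence of lower bounds with supremum $s$. We run both procedures until a lower and an upper bound are found to differ by less than $\eps$.
\end{proof}

In the earlier results, the inflation words of any one letter suffice to recover the entropy. This remains true under either of two conditions. Each covers the primitive semi-compatible case of \cite{gohlke}, and the second also covers the primitive constant length case of \cite[Thm.~4.1]{mitchell}.

\begin{coro}\label{Coro:letters}
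We have $\lim_m s_m(a) = s$ for every $a \in \mc A$ if
\begin{enumerate}
\item $\vartheta$ is growing and all its marginals are primitive, or if
\item $\vartheta$ is primitive and geometrically compatible.
\end{enumerate}
\end{coro}

\begin{proof}
In both cases $\vartheta$ is growing. By \eqref{Eq:trivial}, it suffices to show that, for $0 \le t<s$, we have $y_j(a)>0$ for all large $j$. Theorem~\ref{Thm:main} and \eqref{Eq:dual} provide $m$ and $R \in \mc E$, belonging to a marginal $\theta$, with $y_m^\intercal R>0$.

In case (1), $R$ is the Perron--Frobenius vector of $M_\theta$, and the direction of $M_\theta^ke_a$ converges to that of $R$. So $y_{m+k}(a) \ge y_m^\intercal M_\theta^ke_a>0$ for large $k$.

In case (2), let $L$ be the common left eigenvector and $\lambda$ its eigenvalue. All $u \in \vartheta^j(a)$ satisfy $L(u) = \lambda^jL(a)$, so the vectors $z_j = \lambda^{-j}y_j$ are bounded. The average $\bar M$ of the matrices of all marginals is primitive, with Perron--Frobenius eigenvalue $\lambda$ and left eigenvector $L$. Normalise its right eigenvector $\bar R$ by $L^\intercal\bar R=1$. Lemma~\ref{Lem:super} gives $z_{j+k}^\intercal \ge \lambda^{-k}z_j^\intercal\bar M^k$. Hence $z_j^\intercal\bar R$ increases to a limit $\beta$, and $\liminf_k z_k \ge (z_j^\intercal\bar R)L$ entrywise for every $j$. Thus $\liminf_k z_k \ge \beta L$. Since $\bar R$ is positive and $z_k^\intercal\bar R \to \beta$, this forces $z_k \to \beta L$. Finally, pairing with $L$ shows that $M_\theta^pR = \lambda^pR$. So $z_{m+pk}^\intercal R \ge z_m^\intercal R>0$ for all $k$, which gives $\beta>0$.
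\end{proof}

\begin{example}[Different inflation factors]
Let $\vartheta\colon a \mapsto \{ab,abb\},\ b \mapsto \{a\}$. It is growing, and its marginals have the Perron--Frobenius eigenvalues $\varphi = (1+\sqrt5)/2$ and $2$, so it is not geometrically compatible. Cutting in front of each $a$ shows that a word in $\vartheta(u)$ determines both $u$ and the rules that were applied. The number $z = 1/\varphi$ satisfies $z^2+z^3=z$. Hence $\sum_{v\in\vartheta(u)}z^{|v|} = z^{|u|}$ for all $u$, and
\[
\sum_{\ell\in\Lambda_m(c)} e^{q_m(c,\ell)}z^\ell \, = \, z \quad \text{for all } m \text{ and } c \in \{a,b\}.
\]
Every term is at most $1$, and for some $\ell$ the term is at least $z/(\ell(\ell+1))$. So $s_m(c) \to \log\varphi$, and $s = \log\varphi$. \exend
\end{example}

The next two examples show that the hypotheses of Theorem~\ref{Thm:main}(2) and of Corollary~\ref{Coro:letters} cannot be replaced by primitivity.

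\begin{example}[The two entropies can differ]
This example is modelled on the Dyck shift \cite{krieger,gs}. On $\{a,b,c\}$, let $\vartheta(x) = \{x,\,xac,\,xbc\}$ for each letter $x$. This random substitution is primitive. Read $a$ and $b$ as opening brackets, and $c$ as a closing bracket for either. Every non-empty balanced word arises from a shorter one by inserting $ac$ or $bc$. So the inflation words are precisely the words $xu$ with $u$ balanced or empty. Every word is a subword of a balanced one, and thus $\X$ is the full shift. On the other hand, $\#\mc I_{2k+1} \le 3\binom{2k}{k}2^k \le 3\cdot8^k$, and there are no inflation words of even length. Hence
\[
s^I \, \le \, \tfrac12\log8 \, < \, \log3 \, = \, s .
\]
In particular, the term $s^\circ$ in Theorem~\ref{Thm:main} is needed. \exend
\end{example}

\begin{example}[The initial letter can matter]
Let $\vartheta\colon a,b \mapsto \{aa,ab,ba,bb,cc\}$ and $c \mapsto \{c^6a\}$. This is primitive and growing. As $\vartheta^m(a)$ contains all words of length $2^m$ over $\{a,b\}$, we have $s_m(a) \ge \log2$ for $m\ge1$. For $v \in \vartheta(u)$, we have $|v|_{\{a,b\}} \le 2|u|_{\{a,b\}}+|u|_c$ and $|v|_c \ge 6|u|_c$. So the inequality $4|u|_{\{a,b\}} \le |u|_c$ is preserved, and at most a fifth of the letters of a word in $\vartheta^m(c)$ differ from $c$. Under the Bernoulli measure with weights $(\frac1{10},\frac1{10},\frac45)$, such a word of length $\ell$ has probability at least $(\frac1{10})^{\ell/5}(\frac45)^{4\ell/5}$. Therefore
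\[
s_m(c) \, \le \, \tfrac15\log10+\tfrac45\log\tfrac54 \, < \, 0.64 \, < \, \log2 \, \le \, s
\]
for all $m$. \exend
\end{example}

The bounds in \cite{gohlke} converge exponentially fast in $m$. We do not have a general rate for $\underline{s}_m$. For the upper bounds, the convergence can be as slow as the reciprocal of any iterated logarithm.

\begin{example}[Slow convergence]
Fix $k \ge 1$ and put $r_i = 2^{k+1-i}$. On the letters $a_0',a_0,\dots,a_k,b_0,\dots,b_k$, consider the growing random substitution
\[
a_0,a_0' \mapsto \{a_0,a_0'\}^{r_0}\,b_0, \qquad
a_i \mapsto \{a_i^{r_i}b_i,\ a_{i-1}\} \quad (i \ge 1), \qquad
b_i \mapsto \{b_i^{r_i}\} \quad (i\ge0).
\]
Let $R \in \mc E$, with $M_\theta^pR = \lambda R$, and identify $a_0'$ with $a_0$ for the moment. Suppose that $R_{a_i}>0$ for some $i$, and take the largest such $i$. The coordinate $a_i$ of the eigenvalue equation forces $\theta(a_i) = a_i^{r_i}b_i$ and $\lambda = r_i^p$. The coordinate $b_i$ then gives $\lambda R_{b_i}>r_i^pR_{b_i}$, which is absurd. So $R$ is supported on the letters $b_i$. Hence $\underline{s}_m=0$ for all $m$, and $s=0$ by Theorem~\ref{Thm:main}.

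Now let $m_0 \ge k$. The set $\vartheta^{m_0}(a_0)$ consists of $2^{r_0^{m_0}}$ words of a common length $\ell_0$, where $r_0^{m_0} \le \ell_0 \le (m_0+1)r_0^{m_0}$. Suppose that $m_{i-1}\ge k$ and $\ell_{i-1} \in \Lambda_{m_{i-1}}(a_{i-1})$ are given, with $\ell_{i-1}\ge r_{i-1}^{m_{i-1}}$. Put $j = 2^{m_{i-1}}$ and $m_i = j+1+m_{i-1}$. Applying the first rule for $a_i$ during $j$ steps produces $r_i^j$ letters $a_i$ and $jr_i^{j-1}$ letters $b_i$. We then replace each $a_i$ by $a_{i-1}$, and expand each of these to a word of level $m_{i-1}$ and length $\ell_{i-1}$. The resulting words have the length
\[
\ell_i \, = \, r_i^j\bigl(\ell_{i-1}+r_{i-1}^{m_{i-1}}\bigr), \qquad \text{so that} \qquad r_i^{m_i} \, \le \, \ell_i \, \le \, 2r_i^j\ell_{i-1}.
\]
Moreover, $q_{m_i}(a_i,\ell_i) \ge r_i^j\,q_{m_{i-1}}(a_{i-1},\ell_{i-1})$. After $k$ steps, we find
\[
s_{m_k}(a_k) \, \ge \, \frac{2^{-k}\log2}{m_0+1},
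\]
and $m_0$ is at most the $k$-fold iterated binary logarithm $\log_2^{(k)}m_k$. Thus there is a $c>0$ with $\max_a s_m(a)-s \ge c/\log_2^{(k)}m$ for infinitely many $m$. \exend
\end{example}

\section{Pressure and geometric entropy}
\label{Sec:related}

Lemma~\ref{Lem:closing} uses nothing about the vectors $y_m$ beyond Lemma~\ref{Lem:super} and \eqref{Eq:good}. This allows us to count words with weights. Let $f$ be a continuous real function on $\mc A^\Z$. Adding a constant to $f$ adds the same constant to its pressure, so we may assume $f \ge 0$. For a word $u$ and a finite set of words $U$, put
\[
f[u] \, = \, \min\Bigl\{ \sum_{k=0}^{|u|-1}f(\sigma^kx) \;\Big|\; x \in \mc A^\Z,\ x_{[0,|u|)}=u \Bigr\}, \qquad
Z(U) \, = \, \sum_{u\in U}e^{f[u]} .
\]
By uniform continuity, for each $\eps>0$ there is a constant $C_\eps$ such that every concatenation $u = u^1\cdots u^k$ satisfies
\begin{equation}\label{Eq:almost-additive}
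0 \, \le \, f[u]-\sum_{i=1}^kf[u^i] \, \le \, \eps|u|+C_\eps k .
\end{equation}

\begin{prop}\label{Prop:pressure}
Replace $\#$ by $Z$ in the definitions of $s$, $s^I$, $s^P$, $s^\circ$ and $q_m$. Then $s$ is the topological pressure $P(f)$ of $f$ on $\X$, and parts \textnormal{(1)} and \textnormal{(2)} of Theorem~\textnormal{\ref{Thm:main}}, as well as Corollary~\textnormal{\ref{Coro:letters}}, remain true.
\end{prop}

\begin{proof}
The identity $s=P(f)$ follows from \eqref{Eq:almost-additive} and the compactness argument in Section~\ref{Sec:setup}. By the first inequality in \eqref{Eq:almost-additive}, $Z(UU') \ge Z(U)Z(U')$ whenever the words in $U$ have a common length. So the proofs of Lemma~\ref{Lem:super} and Proposition~\ref{Prop:lower} are unchanged, and hence so is that of Lemma~\ref{Lem:closing}.

In the remaining statements, replace $h$ by $h+\int f(x)\,\mathrm{d}\mu$. Fact~\ref{Fact:count} then holds with $Z$ in place of $\#$, since the ergodic theorem lets us discard from $U_N$ all words with $f[u]<N(\int f(x)\,\mathrm{d}\mu-\eps)$. In Lemmas~\ref{Lem:bounded} and \ref{Lem:unbounded}, an unconstrained letter now contributes a factor of at most $ne^{\max f}$ in place of $n$. The words counted there are split into at most $D+2$ and $2\delta_mN+1$ parts, respectively. By \eqref{Eq:almost-additive}, the exponential growth rates increase by at most $\eps$ and $\eps+2C_\eps\delta_m$. These errors vanish as first $m\to\infty$ and then $\eps\to0$, so both lemmas persist. Proposition~\ref{Prop:upper} follows by lifting an ergodic equilibrium state of $f$, which exists by \cite[Ch.~9]{walters}. The proof of Corollary~\ref{Coro:letters} needs no change.
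\end{proof}

Finally, let $\psi\colon\mc A\to(0,\infty)$ assign a tile length to each letter. The \emph{geometric entropy} $s^G$ is the topological entropy of the suspension flow over $\X$ with roof function $x\mapsto\psi(x_0)$. By Abramov's formula \cite{abramov} and the variational principle, it is the unique zero of the strictly decreasing function $t \mapsto P(-t\psi)$. Proposition~\ref{Prop:pressure} therefore determines $s^G$ for every random substitution and every choice of tile lengths.

As a special case, let $\vartheta$ be primitive and geometrically compatible, and let $\psi$ be the common left eigenvector, with eigenvalue $\lambda$. For $t<s^G$, the pressure $P(-t\psi)$ is positive, and the weighted form of Corollary~\ref{Coro:letters} gives $e^{-t\lambda^m\psi(a)}\,\#\vartheta^m(a)>1$ for large $m$. For $t>s^G$, the same expression is bounded, because the sum of $e^{-t\psi(u)}$ over all legal words converges. Hence
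\[
s^G \, = \, \lim_{m\to\infty}\frac{\log\#\vartheta^m(a)}{\lambda^m\psi(a)}
\]
for every letter $a$, which recovers the entropy formula of Gohlke and Mitchell \cite{gm}.

\end{document}
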